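# Highly Positive Indecomposable Maps based on Unextendible Product Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Terhal's indecomposable positive maps on $M_n(\mathbf C)$ can be $k$-positive with $k=n^{1-o(1)}$. The maps come from unextendible product bases whose complement contains no vector of Schmidt rank at most $k$, and whose span carries all but $o(1)$ of the weight of every product state. When $n$ is a power of two the maps can be normalized to be unital, contrary to a conjecture of Terhal.

## I. Introduction

Entangled states with a positive partial transpose (PPT) are dual to indecomposable positive maps. Terhal [1] used this duality to turn every unextendible product basis (UPB) [2] into such a map. The strength of her map is governed by the least weight $\epsilon$ that a product state has in the span of the basis. She proved that $\epsilon>0$, asked whether the maps can be $k$-positive for $k>1$, and conjectured that they are never unital.

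Many UPBs have been found since [3,4], but we know of no published example that yields a 2-positive map. On $M_3(\mathbf C)$ there is none [5]. The usual constructions from tiles and one stopper state have complements spanned by vectors of Schmidt rank two, and UPB states studied numerically lie close to the separable states [6].

More is known if one gives up product bases. PPT states on $\mathbf C^n\otimes\mathbf C^n$ can be far from separable [7] and can have Schmidt number linear in $n$ [8,9]. Johnston and Lovitz [10] recently reached Schmidt number $n-\lfloor\sqrt{2n-1}\rfloor$ by an exponentially small perturbation of a separable state. Their argument does not apply to UPBs, where the kernel must be spanned by mutually orthogonal product vectors.

We construct, for every large $n$, a UPB in $\mathbf C^n\otimes\mathbf C^n$ with $\epsilon=1-o(1)$ whose maps can be $k$-positive for
$$k\ge n\,2^{-O((\log\log n)^4)} .$$
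Thus Terhal's family attains the largest possible order of positivity up to a factor $n^{o(1)}$, and it detects states at almost maximal distance from the separable ones. For unrestricted maps, the value of $k$ in [10] remains larger. Our main tool is a randomness extractor secure against quantum side information, which we use to bound ranks of submatrices.

Section II contains the construction and the proofs. Section III gives two examples and some open problems.

## II. Unextendible Product Bases and $k$-Positive Indecomposable Maps

Logarithms are to base 2. For a nonzero projector $P$ on $\mathcal H_A\otimes\mathcal H_B$, let $r(P)$ be the least Schmidt rank of a nonzero vector in its range. Let $h(P)$ be the maximum of $\langle a\otimes b|P|a\otimes b\rangle$ over unit product vectors.

**Definition 1.** A projector is *product-spanned* if its range has an orthonormal basis of product vectors. Such a basis ${\rm S}=\{|\alpha_i\rangle\otimes|\beta_i\rangle\}$ for $\Pi=I-P$ is a *UPB* if $P\neq0$ and $r(P)\ge2$. We write $\rho=P/{\rm Tr}\,P$, and $\epsilon_k$ for the minimum of $\langle v|\Pi|v\rangle$ over unit vectors of Schmidt rank at most $k$.

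The state $\rho$ is PPT [2], and Terhal's constant is $\epsilon=\epsilon_1=1-h(P)$. By compactness, $\epsilon_k>0$ exactly when $r(P)>k$.

**Definition 2.** A projector $P$ is *split* if $I-P=\Pi^0+\Pi^1$ for mutually orthogonal projectors such that $\Pi^0$, $\Pi^1$, $I-\Pi^0$ and $I-\Pi^1$ are all product-spanned.

We use the following special case of [11, Corollary 5.4], with error $1/\nu$.

**Theorem 1 (De, Portmann, Vidick, Renner).** *There is a constant $c_0\ge1$ such that, for all large $\nu$, $s=\lceil c_0\log^3\nu\rceil$ and $\log^3\nu\le\ell\le\nu/2$, there is a function*
$${\rm Ext}:\{0,1\}^\nu\times\{0,1\}^s\to\{0,1\}^\ell$$
*with the following property. Suppose $\omega_{XE}$ is a state, classical on $X$, and $\omega_{XE}\le2^{-2\ell}I_X\otimes\sigma_E$ for some state $\sigma_E$. If the seed $Y$ is uniform and independent, then*
$$\big\|\omega_{{\rm Ext}(X,Y)\,Y\,E}-2^{-\ell}I\otimes\omega_Y\otimes\omega_E\big\|_1\le 2/\nu .$$

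Fix a sufficiently large $\nu$ and put
$$w=2^s,\qquad p=4w^2=2^\ell,\qquad u=\lceil20\log\nu\rceil,\qquad\theta=p^{-(u+5)} .$$
Identify the outputs of Ext with the field $\mathbf F_p$ of characteristic two, and the seeds with $w$ distinct elements of it. Fix an additive subgroup $Q\subset\mathbf F_p$ of index two, and an element $\gamma\notin Q$.

Let $\Omega$ be the set of triples $j=(x,z,c)$, where $x\in\{0,1\}^\nu$, $z$ is a polynomial over $\mathbf F_p$ of degree at most $u+1$, and $c\in Q$. Set
$$N=|\Omega|=2^{\nu-1}p^{u+3},\qquad k=\lfloor2^{\nu-1}\theta\rfloor .$$
Since $u\log p=O(\log^4\nu)$, both $\log N$ and $\log k$ equal $\nu+O(\log^4\nu)$.

For a seed $y$, define $V_y(j)={\rm Ext}(x,y)+z(y)+c$. A *type* is a pair $t=(y,v)$ with $v\in\mathbf F_p$. There are $L=wp$ types, and $\mathbb E_t$ denotes the average over them. Put
$$X_t=\{j:V_y(j)=v\},\qquad Z_t=\{j:V_y(j)=v+\gamma\}.$$
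For a set $R$ of types, write $X_R=\bigcap_{t\in R}X_t$ and $Z_R=\bigcup_{t\in R}Z_t$.

Let $\{f_j\}_{j\in\Omega}$ be the standard basis of $\mathbf C^N$, and let $\mathbf C^J$ be the span of the $f_j$ with $j\in J$. For a subspace $E\subset\mathbf C^N$, let $E_t$ consist of the vectors of $E$ that vanish on $X_t$.

Our first lemma says that a subspace with no sparse part is almost determined by its restriction to a typical $X_t$. The rescaling in its proof is that of Barthe and Forster [12].

**Lemma 1.** *Let $\dim E=e$, and suppose $\dim(E\cap\mathbf C^J)\le\theta|J|$ for all $J\subset\Omega$. Then $\mathbb E_t\dim E_t\le2e/\nu$.*

*Proof.* Assume $e\ge1$. Let $\xi_j\in\mathbf C^e$ be the rows of a matrix whose columns form a basis of $E$. Write ${\rm rk}(J)$ for the rank of $\{\xi_j\}_{j\in J}$. Then $\dim E_t=e-{\rm rk}(X_t)$, and the hypothesis reads ${\rm rk}(\Omega\setminus J)+\theta|J|\ge e$.

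By Edmonds' theorem [13], the largest coordinate sum of a point in the independence polytope of this matroid, with all coordinates at most $\theta$, is $\min_J({\rm rk}(\Omega\setminus J)+\theta|J|)=e$. Hence the convex hull of the indicator vectors of bases contains a point with all coordinates at most $\theta$.

For $\lambda\in\mathbf R^\Omega$ let $\Sigma(\lambda)=\sum_j\exp(\lambda_j)|\xi_j\rangle\langle\xi_j|$. By the Cauchy–Binet formula, $\det\Sigma(\lambda)$ is a positive combination of the functions $\exp(\sum_{j\in B}\lambda_j)$ over all bases $B$. The gradient of $\ln\det\Sigma$ therefore takes every value in the relative interior of that convex hull. Its coordinates are $\exp(\lambda_j)\langle\xi_j|\Sigma^{-1}|\xi_j\rangle$.

Choose $\lambda$ so that these coordinates are at most $2\theta$, and replace $\xi_j$ by $\exp(\lambda_j/2)\Sigma^{-1/2}\xi_j$. No rank changes, and now
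$$\sum_j|\xi_j\rangle\langle\xi_j|=I,\qquad\|\xi_j\|^2\le2\theta .$$

Consider the state
$$\omega=\frac1e\sum_{j=(x,z,c)}|x\rangle\langle x|\otimes|z,c\rangle\langle z,c|\otimes|\xi_j\rangle\langle\xi_j| ,$$
and regard the last two factors as side information. There are $p^{u+3}/2$ pairs $(z,c)$, so $\omega\le p^{-2}I\otimes\sigma$ with $\sigma$ maximally mixed. Apply Theorem 1, add $z(y)+c$ to the output, and trace out $(z,c)$. This gives
$$\frac1w\sum_t\Big\|\frac1e\sum_{j\in X_t}|\xi_j\rangle\langle\xi_j|-\frac I{pe}\Big\|_1\le\frac2\nu .$$
The first operator inside the norm has a kernel of dimension $\dim E_t$. Hence the term indexed by $t$ is at least $\dim E_t/(pe)$. $\Box$

Say that $j$ and $j'$ *conflict* if $j\in X_t$ and $j'\in Z_t$ for some $t$. Equivalently, $V_y(j)+V_y(j')=\gamma$ for some $y$, so this relation is symmetric. We need a unitary matrix that vanishes on conflicts and is otherwise nondegenerate.

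**Lemma 2.** *There is an $N\times N$ unitary $W$ with $W_{jj'}=0$ for all conflicting pairs, and with the following property. Let $|J|+|J'|\le2^{\nu-1}$, and let $R$ consist of at most $u+1$ types with distinct seeds. Then the submatrices of $W$ and of $W^*$ with rows $X_R\setminus J$ and columns $J'\setminus Z_R$ have linearly independent columns.*

*Proof.* Partition $\Omega$ into blocks $a=(x,z)$, each of size $|Q|=2w^2$. The indices $(a,c)$ and $(b,c')$ conflict exactly when $c+c'\in\Lambda_{ab}$, for a set $\Lambda_{ab}=\Lambda_{ba}\subset Q$ of size at most $w$. We have $\Lambda_{aa}=\emptyset$ because $\gamma\notin Q$.

We deform a block diagonal unitary $W_0=\bigoplus_aU_a$. A tangent vector $\Delta$ to the unitary group at $W_0$, with zero diagonal blocks, is given by choosing one block $\Delta_{ab}$ freely for each pair $\{a,b\}$ and setting $\Delta_{ba}=-U_b\Delta_{ab}^*U_a$. Let $T_{ab}$ be the real-linear map sending $\Delta_{ab}$ to the conflicting entries of $\Delta_{ab}$ and $\Delta_{ba}$.

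Suppose every $T_{ab}$ is onto and $T_{ab}\Delta_{ab}=0$. The implicit function theorem then gives a curve of unitaries
$$W(\eta)=W_0+\eta\Delta+O(\eta^2)$$
that vanish on all conflicts.

Consider the special case in which one of $U_a,U_b$ is the identity and the other is translation by $\sigma\in Q$. Up to sign and conjugation, $T_{ab}$ reads the entries $(c,c')$ of $\Delta_{ab}$ with $c+c'\in\Lambda_{ab}$, and those with $c+c'\in\Lambda_{ab}+\sigma$. Given a nonconflicting position $(c_1,c_1')$, choose
$$\sigma\notin(\Lambda_{ab}+\Lambda_{ab})\cup(\Lambda_{ab}+c_1+c_1') .$$
This is possible since $w^2+w<|Q|$. Then $T_{ab}$ is onto, and its kernel contains the matrix unit at $(c_1,c_1')$.

Call a list of nonconflicting pairs $(j_i,j_i')_{i\le m}$ *admissible* if the $j_i'$ are distinct, and the $j_i$ lie in distinct blocks, none of which contains any $j_h'$. We claim that $U=(U_a)$ and $\Delta$ can be chosen as above so that, for every admissible list,
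$$\det(\Delta_{j_ij'_h})_{i,h}\ne0,\qquad\det(\Delta_{j'_hj_i})_{i,h}\ne0 .\tag{1}$$

To prove this, view $T_{ab}$ as a real matrix and put $\delta_{ab}=\det(T_{ab}T_{ab}^{\mathsf T})$. For arbitrary matrices $Y_{ab}$, set
$$\Delta_{ab}=\big(\delta_{ab}I-T_{ab}^{\mathsf T}\,{\rm adj}(T_{ab}T_{ab}^{\mathsf T})\,T_{ab}\big)Y_{ab}.$$
Where $\delta_{ab}\neq0$, this is $\delta_{ab}$ times the projection of $Y_{ab}$ onto $\ker T_{ab}$. The $\delta_{ab}$ and the determinants in (1) are real-analytic functions on the connected manifold of all $(U,Y)$.

None of these functions vanishes identically. For $\delta_{ab}$ this follows from the special case. For a determinant in (1), put a suitable translation on the block of each $j_i$ and the identity on all other blocks. For the pair of blocks containing $j_i$ and $j_i'$, choose the kernel element whose relevant block is the matrix unit at $(j_i,j_i')$, respectively $(j_i',j_i)$. Take $Y=0$ for all other pairs. The submatrix is then diagonal with nonzero diagonal entries.

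There are finitely many functions, so they are simultaneously nonzero somewhere. This proves the claim. Since $W_0$ vanishes on the entries in (1), the same minors of $W=W(\eta)$ are nonzero for small $\eta\ne0$.

It remains to match the columns $j'\in J'\setminus Z_R$ with rows in $X_R\setminus J$ to form an admissible list. Assign distinct strings $x$ to these columns, avoiding the strings that occur in $J\cup J'$. There are enough strings because $|J|+2|J'|\le2^\nu$.

For a given $j'$ and its string $x$, choose $z$ uniformly subject to $j=(x,z,0)\in X_R$. A uniform polynomial $z$ takes independent uniform values at any $u+2$ points. So each seed outside $R$ causes a conflict with $j'$ with probability $1/p$. The seeds in $R$ cause none, because $j'\notin Z_R$. Since $w<p$, a nonconflicting row exists. $\Box$

Put $f_j'=Wf_j$. For a subspace $E$, let $E_t'$ consist of the vectors of $E$ orthogonal to all $f_j'$ with $j\in Z_t$. Exchanging the two bases, together with $X_t$ and $Z_t$, replaces $W$ by $W^*$ and relabels the types by $v\mapsto v+\gamma$. Lemmas 1 and 2 are therefore symmetric in the two bases.

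The next lemma removes the hypothesis of Lemma 1 by factoring out the part of $E$ that is sparse in either basis.

**Lemma 3.** *Let $\dim E\le k$. Choose $J,J'\subset\Omega$ to maximize*
$$\dim(E\cap C)-\theta(|J|+|J'|),\qquad C={\rm span}\big(\{f_j\}_{j\in J}\cup\{f'_j\}_{j\in J'}\big).\tag2$$
*Let $\pi$ be the quotient map by $C$, and let $e=\dim\pi E$. Then $|J|+|J'|\le2^{\nu-1}$, and*
$$\mathbb E_t\dim\pi E_t\le e/5,\qquad\mathbb E_t\dim\pi E_t'\le e/5 .$$

*Proof.* The maximum in (2) is nonnegative, so $|J|+|J'|\le k/\theta\le2^{\nu-1}$. By Lemma 2 with $R=\emptyset$, the vectors spanning $C$ are independent. By symmetry it suffices to prove the first inequality. Suppose it fails, and put $K_t=\pi E_t$.

*Step 1: a few types almost span.* Choose $F\subset\pi E$ to maximize $\mathbb E_t\dim(K_t\cap F)-\frac1{10}\dim F$. Comparison with $\pi E$ gives $\mathbb E_t\dim(K_t\cap F)>e/10$. Comparison with any $F'\subset F$ gives
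$$\mathbb E_t\big[\dim(F'+K_t\cap F)-\dim F'\big]\ge\tfrac1{10}(\dim F-\dim F') .$$
Hence, for a list $R$ of $u$ independent random types, the space $F_R=\sum_{t\in R}(K_t\cap F)$ has expected codimension in $F$ at most $0.9^ue\le e/\nu^3$.

Draw $\nu$ independent lists $R_1,\dots,R_\nu$, and consider three conditions:

- $F_0=\bigcap_iF_{R_i}$ has codimension at most $e/20$ in $F$.
- Each $R_i$ has distinct seeds.
- Each $j'\in J'$ lies outside $Z_{R_i}$ for some $i=i(j')$.

They fail with probabilities at most $20/\nu^2$, $\nu u^2/w$ and $2^\nu(u/p)^\nu$ respectively. We may therefore fix lists satisfying all three.

Call a type *good* if its seed occurs in no $R_i$. The remaining types form a fraction at most $\nu u/w\le1/100$. Thus
$$\mathbb E_t\big[\mathbf 1_{t\text{ good}}\dim(K_t\cap F_0)\big]\ge\frac e{10}-\frac e{20}-\frac e{100}=\frac e{25}.\tag3$$

*Step 2: lifting $F_0$.* For $j'\in J'$, let $\kappa_{j'}$ be a linear functional on $\mathbf C^N$ whose restriction to $C$ is the coefficient of $f'_{j'}$.

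Let $R$ consist of at most $u+1$ types with distinct seeds. Vectors in $E_R=\sum_{t\in R}E_t$ vanish on $X_R$. The $f_j$ with $j\in J$ and the $f'_{j'}$ with $j'\in Z_R$ vanish on $X_R\setminus J$. Lemma 2 therefore implies
$$\kappa_{j'}=0\ \text{ on }E_R\cap C\qquad(j'\in J'\setminus Z_R).\tag4$$

For $v\in F_0$ and $j'\in J'$, choose $b_{j'}\in E_{R_{i(j')}}$ with $\pi b_{j'}=v$. By (4), the number $\kappa_{j'}(b_{j'})$ depends only on $v$, and does so linearly. Let $\phi(v)$ be the unique vector that vanishes on $J$ and satisfies
$$\pi\phi(v)=v,\qquad\kappa_{j'}(\phi(v))=\kappa_{j'}(b_{j'})\quad(j'\in J').$$
It is obtained from any lift of $v$ by adjusting first the coefficients of the $f'_{j'}$ and then those of the $f_j$. The map $\phi:F_0\to E+C$ is linear, and its image $\tilde E$ meets $C$ only in $0$.

Now let $t$ be good, and let $v=\pi b\in F_0$ with $b\in E_t$. For $j'\in J'\setminus Z_t$, apply (4) to $b-b_{j'}$ with $R=R_{i(j')}\cup\{t\}$. This gives $\kappa_{j'}(b)=\kappa_{j'}(\phi(v))$. Consequently $\phi(v)-b$ is a combination of the $f_j$ with $j\in J$ and the $f'_{j'}$ with $j'\in J'\cap Z_t$. These all vanish on $X_t\setminus J$. Since $\phi(v)$ also vanishes on $J$, we obtain $\phi(v)\in\tilde E_t$.

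*Step 3: the contradiction.* By (3), $\mathbb E_t\dim\tilde E_t\ge e/25>2\dim\tilde E/\nu$. Lemma 1 then provides a set $J_1$ with $\dim(\tilde E\cap\mathbf C^{J_1})>\theta|J_1|$. For $C_1=C+\mathbf C^{J_1}$ we have
$$\dim(E\cap C_1)-\dim(E\cap C)=\dim\big((E+C)\cap C_1\big)-\dim C>\theta|J_1| .$$
Replacing $J$ by $J\cup J_1$ increases (2), which is impossible. $\Box$

On the other party's side, decompose $\mathbf C^N=\bigoplus_tA_t$ into coordinate blocks of dimension $D=N/L\ge k$. For a matrix $M$ with $N$ rows, let $M_{[t]}$ be its block of rows indexed by $t$. The next lemma is a dimension count of the kind used in [14].

**Lemma 4.** *There is a positive definite $N\times N$ matrix $G$ such that no $N\times e$ matrix $M$ of rank $e$, with $1\le e\le D$, satisfies both*
$$\mathbb E_t\,{\rm rank}\,M_{[t]}\le e/5\quad\text{and}\quad\mathbb E_t\,{\rm rank}\,(GM)_{[t]}\le e/5 .$$

*Proof.* The $D\times e$ matrices of rank at most $m$ form a variety of dimension at most $m(D+e)\le2mD$. So the matrices satisfying the first inequality form a finite union of varieties of dimension at most $2Ne/5$.

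For two such matrices $M,M'$, with $M$ of rank $e$, the equation $GM=M'$ defines an affine space of dimension $N^2-Ne$. The unsuitable $G$ thus lie in an algebraic set of dimension at most $N^2-Ne/5$. Finally, there are finitely many values of $e$, and positive definite matrices are Zariski dense. $\Box$

**Proposition 1.** *There is a nonzero split projector $P$ on $\mathbf C^N\otimes\mathbf C^N$ with $r(P)>k$ and ${\rm Tr}_AP\propto I$.*

*Proof.* Let $\Pi^0$ and $\Pi^1$ project onto
$$\bigoplus_j\Big(G^{-1/2}\!\!\bigoplus_{t:\,j\in X_t}\!A_t\Big)\otimes f_j
\qquad\text{and}\qquad
\bigoplus_j\Big(G^{1/2}\!\!\bigoplus_{t:\,j\in Z_t}\!A_t\Big)\otimes f'_j .$$
Both projectors and their complements are product-spanned.

They are also mutually orthogonal. For $t\ne t'$ we have $G^{-1/2}A_t\perp G^{1/2}A_{t'}$. For $j\in X_t$ and $j'\in Z_t$ we have $\langle f_j|f'_{j'}\rangle=W_{jj'}=0$.

Each $j$ lies in exactly $w$ of the sets $X_t$ and $w$ of the sets $Z_t$. Hence $P=I-\Pi^0-\Pi^1$ satisfies ${\rm Tr}_AP=N(1-2/p)I\neq0$.

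Suppose $\Phi$ in the range of $P$ has Schmidt rank at most $k$. Regard $M=(G^{-1/2}\otimes I)\Phi$ as a matrix, with row space $E$. Orthogonality to $\Pi^0$ says that the rows of $M_{[t]}$ lie in $E_t$. Orthogonality to $\Pi^1$ says that the rows of $(GM)_{[t]}$ lie in $E'_t$.

Take $J,J',C,\pi,e$ from Lemma 3. If $e\ge1$, applying $\pi$ to the rows of $M$ gives an $N\times e$ matrix of rank $e$ that contradicts Lemma 4. So $E\subset C$, and we can write
$$M=\sum_{j\in J}a_j\otimes f_j+\sum_{j\in J'}a'_j\otimes f'_j .$$

The rows of $M_{[t]}$ vanish on $X_t$. Lemma 2 with $R=\{t\}$ shows that $(a'_j)_{[t]}=0$ for $j\notin Z_t$. The remaining $f'_j$ vanish on $X_t$, so $(a_j)_{[t]}=0$ for $j\in X_t$.

The symmetric argument for $GM$ gives $(Ga_j)_{[t]}=0$ for $j\notin X_t$, and $(Ga'_j)_{[t]}=0$ for $j\in Z_t$. Therefore $\langle a_j|G|a_j\rangle=\langle a_j'|G|a_j'\rangle=0$. Since $G$ is positive definite, $M=0$. $\Box$

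To make $\epsilon$ large we take tensor products of the *complements*. This differs from the tensor product of UPBs in [3], whose span has projector $\Pi_1\otimes\Pi_2$. The covering used below was suggested by the pinwheel pattern of [2] and by the cube orientations of [15].

**Lemma 5.** *(a) If $P_1$ and $P_2$ are split, so is $P_1\otimes P_2$.*

*(b) Let $P_0$ be the complement of a UPB ${\rm S}_0$ with Terhal constant $\epsilon_*$. For every nonzero projector $P$,*
$$r(P_0\otimes P)\ge2\,r(P),\qquad h(P_0\otimes P)\le\big(1-\epsilon_*/|{\rm S}_0|\big)\,h(P).$$

*Proof.* (a) For $i=0,1$ put
$$\Pi^i=\Pi_1^i\otimes(I-\Pi_2^{1-i})+(I-\Pi_1^i)\otimes\Pi_2^i .$$
Then
$$I-\Pi^i=\Pi_1^i\otimes\Pi_2^{1-i}+(I-\Pi_1^i)\otimes(I-\Pi_2^i).$$
Both expressions are orthogonal sums of product-spanned projectors. Moreover $\Pi^i=I\otimes\Pi_2^i+\Pi_1^i\otimes P_2$. Hence $\Pi^0\Pi^1=0$ and $\Pi^0+\Pi^1=I-P_1\otimes P_2$.

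(b) Let $v$ be a unit vector in the range of $P_0\otimes P$. Let $\tau_A,\tau_B$ be its reduced states on the two parties of $P_0$. Since ${\rm Tr}\,(I-P_0)(\tau_A\otimes\tau_B)\ge\epsilon_*$, some $|\alpha\rangle\otimes|\beta\rangle\in{\rm S}_0$ satisfies
$$\langle\alpha|\tau_A|\alpha\rangle\,\langle\beta|\tau_B|\beta\rangle\ge\epsilon_*/|{\rm S}_0| .$$
Decompose these two local spaces as $\alpha\oplus\alpha^\perp$ and $\beta\oplus\beta^\perp$. Then $v$ has the block form
$$v=\begin{pmatrix}0&v_{01}\\v_{10}&v_{11}\end{pmatrix},\qquad\|v_{01}\|^2\|v_{10}\|^2\ge\epsilon_*/|{\rm S}_0|,$$
with every block in the range of $I\otimes P$.

We have $r(I\otimes P)=r(P)$, by contracting with product vectors. We also have $h(I\otimes P)=h(P)$, because product states have product marginals. The first identity gives
$${\rm rank}\,v\ge{\rm rank}\,v_{01}+{\rm rank}\,v_{10}\ge2r(P).$$
The second bounds the squared overlap of $v$ with a unit product vector by $h(P)s_1^2$, where $s_1\ge s_2$ are the singular values of the $2\times2$ matrix of norms $(\|v_{ij}\|)$. Finally, $s_1^2+s_2^2=1$ and $s_2^2\ge s_1^2s_2^2=\|v_{01}\|^2\|v_{10}\|^2$. $\Box$

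We can now state and prove our two main theorems.

**Theorem 2.** *There is a constant $C_*$ with the following property. For all sufficiently large $n$ and all $\tau$ with $(\log\log n)^4\le\tau\le(\log n)/C_*$, there is a UPB in $\mathbf C^n\otimes\mathbf C^n$ with*
$$r(P)>n\,2^{-C_*\tau},\qquad\epsilon\ge1-2^{-\tau}.$$
*If $n$ is a power of two, the UPB can be chosen so that $\sum_i|\beta_i\rangle\langle\beta_i|\propto I$.*

*Proof.* Fix one projector $P_0$ from Proposition 1 with $r(P_0)\ge2$, of local dimension $N_0$. Choose $m=O(\tau)$ so that $(1-\epsilon_*/|{\rm S}_0|)^m\le2^{-\tau}$. For large $C_*$ we have $n_1=n/N_0^m\ge\sqrt n$.

Let $P_1$ come from Proposition 1 with $\nu=\lfloor\log n_1-C_1(\log\log n)^4\rfloor$, where the constant $C_1$ is large enough to ensure $N\le n_1$. Then $r(P_1)>k\ge n2^{-O(\tau)}$.

By Lemma 5, the projector $P=P_0^{\otimes m}\otimes P_1$ is split, and it satisfies $r(P)\ge r(P_1)$ and $h(P)\le2^{-\tau}$. Its complement is therefore spanned by a UPB with the stated bounds, in local dimension $n'=N_0^mN\le n$. Also ${\rm Tr}_AP\propto I$.

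To reach dimension $n$, add the standard product vectors outside $\mathbf C^{n'}\otimes\mathbf C^{n'}$ to the basis. This leaves $P$ unchanged.

If $n$ is a power of two, then $n'$ divides $n$. In that case tensor $P$ instead with the identity on $\mathbf C^{n/n'}\otimes\mathbf C^{n/n'}$. This preserves $r$, $h$ and the scalar marginal, and the complement remains product-spanned. Finally, $\sum_i|\beta_i\rangle\langle\beta_i|={\rm Tr}_A(I-P)$. $\Box$

Choose a maximally entangled unit vector $\Psi$ with $\langle\Psi|\rho|\Psi\rangle>0$. One exists because maximally entangled vectors span the space. Terhal's family [1] consists of the maps
$$\mathcal S_\mu(|i\rangle\langle j|)=\langle i|{\rm H}_\mu|j\rangle,\qquad{\rm H}_\mu=\Pi-n\mu|\Psi\rangle\langle\Psi|,\qquad0<\mu\le\epsilon .$$

**Theorem 3.** *Take a UPB from Theorem 2, and let $1\le k\le n2^{-C_*\tau}$. Then $\epsilon_k>0$, and for $0<\mu\le\epsilon_k/k$ the map $\mathcal S_\mu$ is $k$-positive and indecomposable. If $n$ is a power of two, a positive multiple of $\mathcal S_\mu$ is unital. The state $\rho$ has Schmidt number greater than $k$, and trace distance at least $1-2^{-\tau}$ from every separable state.*

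*Proof.* Since $r(P)>k$, we have $\epsilon_k>0$, and every pure state decomposition of $\rho$ uses Schmidt rank greater than $k$.

A map is $k$-positive exactly when its Choi matrix is nonnegative on vectors of Schmidt rank at most $k$ [16]. A unit vector $v$ of this kind has $|\langle\Psi|v\rangle|^2\le k/n$. Hence $\langle v|{\rm H}_\mu|v\rangle\ge\epsilon_k-k\mu\ge0$.

The Choi matrix of a decomposable map has nonnegative expectation in every PPT state. But ${\rm Tr}\,{\rm H}_\mu\rho=-n\mu\langle\Psi|\rho|\Psi\rangle<0$, so $\mathcal S_\mu$ is indecomposable.

If $n$ is a power of two, then $\mathcal S_\mu(I)={\rm Tr}_A{\rm H}_\mu=(|{\rm S}|/n-\mu)I$. The coefficient is positive because $\mu\le\epsilon\le|{\rm S}|/n^2$.

Lastly, ${\rm Tr}\,P\rho=1$, whereas ${\rm Tr}\,P\sigma\le2^{-\tau}$ for every separable $\sigma$. $\Box$

## III. Examples and Discussion

Every UPB in $\mathbf C^n\otimes\mathbf C^n$ has $r(P)\le n$ and $1-\epsilon\ge1/n$. The second bound holds because every unit vector has squared overlap at least $1/n$ with some product state.

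Theorem 2 with $\tau=(\log\log n)^4$ meets the first bound up to a factor $n^{o(1)}$. With $\tau$ proportional to $\log n$, it shows that the least possible value of $1-\epsilon$ is $n^{-\Theta(1)}$. Terhal reduced her non-unitality conjecture to the claim that $\sum_i|\beta_i\rangle\langle\beta_i|$ is never a multiple of the identity. Theorem 2 disproves that claim.

**Example 1.** The Tiles UPB [2] consists, up to normalization, of
$$|0\rangle(|0\rangle-|1\rangle),\quad|2\rangle(|1\rangle-|2\rangle),\quad(|0\rangle-|1\rangle)|2\rangle,\quad(|1\rangle-|2\rangle)|0\rangle,\quad(|0\rangle+|1\rangle+|2\rangle)^{\otimes2}.$$
Let $\Pi^0$ project onto the last vector and $\Pi^1$ onto the first four. The complement of a single product vector is product-spanned. The complement of $\Pi^1$ is spanned by $|1\rangle|1\rangle$ and the first four vectors with their minus signs changed to plus.

The Tiles projector is therefore split. By Lemma 5, every tensor power of the Tiles state is again a UPB state. In dimension $n=3^m$ it has $r(P)\ge2^m$ and $1-\epsilon\le(1-\epsilon_*/5)^m$. This explicit family reaches only $k=n^{\log2/\log3}-1$, but it already gives 3-positive members of Terhal's family on $M_9({\bf C})$.

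**Example 2.** For polynomially large $k$, the parameter $\mu$ can be specified. The triangle inequality applied to a Schmidt decomposition gives $\epsilon_k\ge1-k(1-\epsilon)$. Take $\tau=(\log n)/(C_*+1)$ in Theorem 2. For every $k\le\frac12n^{1/(C_*+1)}$ we then have $\epsilon_k\ge\frac12$. So the map with Choi matrix $\Pi-\frac n{2k}|\Psi\rangle\langle\Psi|$ is $k$-positive and indecomposable.

We close with three questions.

1. Can a UPB have $r(P)=\Omega(n)$, or even $n-O(\sqrt n)$, the Schmidt number attained by general PPT states [10]? Our bases occupy only a fraction $2/p$ of the space in Proposition 1, so a different pattern seems necessary.
2. Can $1-\epsilon$ be as small as $n^{-1+o(1)}$? The exponent obtained here is a very small constant.
3. Is there an explicit UPB with $r(P)=n^{1-o(1)}$ and a useful lower bound on $\epsilon_k$? Our matrices $W$ and $G$ are chosen generically, and for the largest $k$ we prove only that $\epsilon_k>0$.
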